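\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bM}{\mathbf M}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}

\title{On very symmetric double EPW-cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
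We give a proof by hand of the theorem of Billi, Muller and Wawak on double EPW-cubes with an action of $L_3(4)$, $\cA_7$, $M_{10}$ or $L_2(11)$. A trace inequality and a parity argument replace their computer calculations and their classification of groups. We also correct one entry: for $L_2(11)$ the polarized automorphism group is a semidirect product with $\Z/4\Z$, and not a direct one.
\end{abstract}

\section*{Introduction}

Finite symplectic actions on hyperk\"ahler manifolds are usually found through lattices. For manifolds of $\mathrm{K3}^{[n]}$--type, Mongardi \cite{Mon} relates them to the Leech lattice, whose fixed sublattices were listed by H\"ohn and Mason \cite{HM}. This predicts rigid manifolds with large symmetry groups, but gives no equations for them.\smallskip

Double EPW-cubes provide such equations. Let $V=\C^6$. A Lagrangian space $A\subset\bw3V$ outside a divisor $\Sigma$ determines a polarized sixfold $(\widetilde Z_A,H)$. It is a manifold of $\mathrm{K3}^{[3]}$--type if $A$ avoids a second divisor $\Gamma$ \cite{IKKR}, and otherwise it has a resolution of this type \cite{Riz}. We write $\Aut_H$ and $\Bir_H$ for the groups preserving $H$, and a superscript $s$ for their symplectic parts. The main geometric result of Billi, Muller and Wawak \cite[Introduction and \S5]{BMW}, with one correction, is the following.

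\begin{thm}\label{main}
Each group $G$ of Table~\ref{tab} has a faithful projective representation on $V$ with an invariant Lagrangian space $A\notin\Sigma$ such that the following hold.
\begin{enumerate}
\item For $G=\cA_7,M_{10},L_2(11)$ we have $A\notin\Gamma$, so $X=\widetilde Z_A$ is smooth. Moreover $\Aut_H^s(X)\cong G$ and
\[
\Aut_H(X)\cong\begin{cases}G\times\Z/2\Z&\text{for }G=\cA_7,M_{10},\\ G\rtimes\Z/4\Z&\text{for }G=L_2(11),\end{cases}
\]
where a generator of $\Z/4\Z$ acts by an outer automorphism.
\item For $G=L_3(4)$ we have $A\in\Gamma$, so $\widetilde Z_A$ is singular. If $X$ is a projective symplectic resolution, then $G$ embeds in $\Bir^s_H(X)$, and this action is not regular.
\end{enumerate}
In all cases $X$ is of $\mathrm{K3}^{[3]}$--type, with transcendental lattice as in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\caption{The four actions}\label{tab}\smallskip
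\renewcommand\arraystretch{1.5}
\begin{tabular}{|c||c|c|c|c|}\hline
$G$&$L_3(4)$&$\cA_7$&$M_{10}$&$L_2(11)$\\\hline
Regular&no&yes&yes&yes\\\hline
$\T(X)$&$\left(\begin{smallmatrix}10&4\\4&10\end{smallmatrix}\right)$&$\diag(6,70)$&$\diag(4,30)$&$\diag(22,22)$\\\hline
\end{tabular}
\end{table}

The statement in \cite{BMW} has $L_2(11)\times\Z/4\Z$. No choice of $V$ and $A$ gives that group, see Remark~\ref{correction}. All other assertions are unchanged.\smallskip

The proof in \cite{BMW} has three machine steps. The condition $A\notin\Sigma$ is checked by computer algebra, as was done earlier for $L_2(11)$ in \cite{DM} and for $\cA_7$ in \cite{BW}. The condition $A\notin\Gamma$ for $M_{10}$ is checked on each affine chart of $\Gr(3,V)$. The lattice statements are read from an enumeration of $219$ conjugacy classes of groups. That enumeration is the other theorem announced in \cite{BMW}, and we neither use nor reprove it.

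We remove all three steps. For the first, we compress Hermitian operators on $V$ to $A$. A curve of decomposable vectors in $A$ would make some compression large, while symmetry keeps them all small. A general bound of O'Grady \cite{OG} then deals with the finite case. The other two steps reduce to a question of divisibility by $2$ in a lattice of rank four.

The Lagrangian spaces are those of \cite{DM,BW,BMW}. Testing decomposability with Hermitian operators is in the spirit of moment map methods \cite{Nes}, and the determination of $\T(X)$ from an invariant lattice follows \cite{BH,Waw}. We rely on two standard tables, both also used in \cite{BMW}: the Atlas \cite{Atlas}, and the list of \cite{HM}, which was itself obtained by computer.\smallskip

Section~\ref{prelim} collects the results we quote. Section~\ref{decomp} proves the trace inequality. In Section~\ref{four} we construct the four Lagrangian spaces and show that they avoid $\Sigma$. In Section~\ref{verysym} we prove Theorem~\ref{main}.

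\section{Preliminaries and notations}\label{prelim}

\subsection{Lattice theory}

For an even lattice $L$, let $D_L=L^\vee/L$. An isometry is \emph{stable} if it acts trivially on $D_L$, and $\mathrm O^\#(L)$ is the group of stable isometries. We write $L^G$ for the invariant lattice of a group $G$, and $L_G$ for its orthogonal complement. Let $\bM$ be the even unimodular lattice of signature $(4,20)$.

\begin{prop}[\cite{GHV,Zhe,HM}]\label{leech}
Let a group $G$ of Table~\ref{tab} act faithfully on $\bM$, with $C=\bM_G$ negative definite and without vectors of square $-2$. Then $C$ has rank $20$ and $\mathrm O^\#(C)=G$. The lattice $N=\bM^G$ has the following invariants, in Conway--Sloane notation.
\[
\begin{array}{c|cccc}
G&L_3(4)&\cA_7&M_{10}&L_2(11)\\\hline
\det N&84&105&120&121\\
2\text{-part of }D_N&(\Z/2\Z)^2&0&\Z/2\Z\times\Z/4\Z&0\\
\text{odd part of }D_N&3^{+1}7^{+1}&3^{-1}5^{+1}7^{-1}&3^{+1}5^{+1}&11^{+2}
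\end{array}
\]
For $G=\cA_7$, the lattice $\bM^{\cA_6}$ has rank $5$.
\end{prop}

\begin{proof}
By \cite[Appendix B]{GHV}, whose proof is completed in \cite{Zhe}, $C$ is the coinvariant lattice of an action of $G$ on the negative definite Leech lattice. The fixed lattice has rank at least $4$ and the same discriminant form as $N$. In \cite[Table 1]{HM}, the stabilizers of such lattices with order divisible by $660$, $720$ or $2520$ are our four groups, $2^4{:}\cA_6$ and $\mathcal S_6$. None of these properly contains $G$. The data are therefore those of rows 102, 108, 119 and 120, with the sign of the form reversed. In row 108, $\cA_7$ permutes the coordinates with orbits of lengths $1,1,7,15$, and $\cA_6$ has five orbits.
\end{proof}

\subsection{Hyperk\"ahler manifolds}\label{hk}

Let $X$ be projective of $\mathrm{K3}^{[3]}$--type and let $L=H^2(X,\Z)$. We refer to \cite{Deb,Mar} for the following facts. The group $\Bir(X)$ acts faithfully on $L$. We have $L=v^\perp\subset\bM$ with $v^2=4$, and $D_L=\Z/4\Z$. Every isometry of $L$ extends to $\bM$ with $v\mapsto\pm v$, and the stable ones are those fixing $v$. Moreover
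\begin{equation}\label{glue}
\ell+v/2\in\bM\qquad\text{whenever }\ell\in L^\vee\setminus L\text{ and }2\ell\in L.
\end{equation}

Let $G\leq\Bir^s(X)$ be finite and stable. It preserves the fundamental exceptional chamber. This is a convex cone of positive $(1,1)$-classes, none of which is orthogonal to a $(-2)$-class of $\NS(X)$. By averaging, $G$ fixes a class in this cone. Hence $\bM_G=L_G\subset\NS(X)$ is negative definite and has no vectors of square $-2$, as required in Proposition~\ref{leech}.

Finally, the class $\ell\in L^\vee$ of a line in a $\PP^3\subset X$ satisfies $\ell^2=-3$ and $2\ell\in L$ \cite{HHT}.

\subsection{Double EPW-cubes}

Let $\LG$ be the Grassmannian of Lagrangian subspaces of $\bw3V$ for the wedge product. For $U\in\Gr(3,V)$, let $T_U=\bw2U\wedge V\in\LG$ be the affine tangent space at $U$. Put
\[
\Theta_A=\{U\mid \bw3U\subset A\},\qquad Z_A[k]=\{U\mid\dim(A\cap T_U)\geq k\}.
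\]
The divisors $\Sigma$ and $\Gamma$ are defined by $\Theta_A\neq\emptyset$ and by $Z_A[4]\neq\emptyset$.

\begin{prop}\label{epw}
Let $A\notin\Sigma$.
\begin{enumerate}
\item \cite{IKKR,DK} The sixfold $Z_A[2]$ has a normal double cover $\widetilde Z_A$, branched exactly over the threefold $Z_A[3]$. If $A\notin\Gamma$, then $X_A=\widetilde Z_A$ is a manifold of $\mathrm{K3}^{[3]}$--type. The pullback $H$ of the Pl\"ucker class has square $4$ and divisibility $2$.
\item \cite{Riz} If $A\in\Gamma$, then $\widetilde Z_A$ is singular exactly over the finite set $Z_A[4]$. It has a projective resolution $X_A$ of $\mathrm{K3}^{[3]}$--type, with a $\PP^3$ over each singular point, on which $H$ has square $4$ and divisibility $2$. Near a point of $Z_A[4]$, the total space of the family $Z_{A'}[2]$ is the product of a smooth germ and the cone of symmetric $4\times4$ matrices of rank $\leq2$. The fibre $Z_A[2]$ is the section of this cone by a nondegenerate hyperplane.
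\item \cite[Corollary 6.1]{KKM} Let $\Lambda=H^\perp\subset L$, let $\Omega$ be its period domain, and let $\widetilde{\mathrm O}(\Lambda)\subset\mathrm O^+(\Lambda)$ be the stable subgroup, which has index $2$ and contains $-1$. The period map $\LG\dashrightarrow\mathrm O^+(\Lambda)\backslash\Omega$ of double EPW-cubes lifts to a dominant $\PGL(V)$-invariant map $\LG\dashrightarrow\widetilde{\mathrm O}(\Lambda)\backslash\Omega$, namely the period map of double EPW-sextics.
\end{enumerate}
\end{prop}

By \eqref{glue}, the vectors $a=(H+v)/2$ and $b=(H-v)/2$ lie in $\bM$. They are orthogonal of square $2$, and they span $\Lambda^\perp$. An isometry of $L$ fixing $H$ either fixes or exchanges $a$ and $b$. So it is stable exactly when its restriction to $\Lambda$ is.

\begin{lem}\label{lift}
Let $A\notin\Sigma$ and let $B\subset\LG$ be a small ball around $A$.
\begin{enumerate}
\item $X_A$ lies in a smooth family $\mathcal X\to B$ of small resolutions of the $\widetilde Z_{A'}$.
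\item An automorphism of $\Gr(3,V)$ preserving $A$ has two lifts to $\widetilde Z_A$, hence to $\Bir_H(X_A)$. If it preserves $B$, they extend to $\mathcal X$ outside a subset of codimension $3$ in each fibre.
\item The covering involution $\iota$ acts on $\Lambda$ as $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The double cover of \cite{DK} is defined in families. Over the cone in Proposition~\ref{epw}(2), it is the map $m\mapsto m+m^t$ from the cone of matrices of rank $\leq1$. Recording the image or the kernel of $m$ gives two small resolutions. They are smooth over $B$ because the hyperplane is nondegenerate, and they restrict to the two small resolutions of the singular point. Choose at each point the one giving $X_A$.

(2) The preimage of $Z_A[2]\setminus Z_A[3]$ in $X_A$ has complement of codimension $3$, so it is simply connected. It is thus the universal cover, and automorphisms lift to it. They extend to $\widetilde Z_A$ by normality. The same argument applies to $\mathcal X$.

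(3) For very general $A$ the only Hodge isometries of $\Lambda$ are $\pm1$, and $\iota$ acts nontrivially. Now use (1).
\end{proof}

\section{Decomposable vectors in a Lagrangian space}\label{decomp}

This section bounds $\Theta_A$ in terms of one quadratic form attached to $A$.\bigskip

Fix a Hermitian metric on $V$. Let $\fh$ be the real vector space of traceless Hermitian endomorphisms of $V$, with the Euclidean form $\tr(x^2)$. It has dimension $35$ and acts on $\bw3V$ by derivations. For $A\in\LG$ and $x\in\fh$, let $x_A\colon A\to A$ be $x$ followed by orthogonal projection to $A$, and put
\[
q_A(x)=\tr(x_A^2)\geq0.
\]
We call $A$ \emph{balanced} if $\tr(x_A)=0$ for all $x\in\fh$.

\begin{lem}\label{sum}
If $A$ is balanced, the quadratic form $q_A$ has trace $45$.
\end{lem}

\begin{proof}
Let $(x_i)$ be an orthonormal basis of $\fh$. The kernel of the wedge product $\bw2(\bw3V)\to\C$ is the irreducible $\mathfrak{sl}(V)$-module of highest weight $(1,1,0,0,-1,-1)$. The Casimir element $\sum x_i^2$ acts on it by $20$, and on $\bw3V$ by $21/2$. So $\sum x_i\otimes x_i$ acts on this kernel by $(20-21)/2=-1/2$. The kernel contains $\bw2A$, of dimension $45$. Taking the trace on this subspace gives
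\[
-\frac{45}2=\sum_i\frac{\tr((x_i)_A)^2-q_A(x_i)}2=-\frac12\sum_iq_A(x_i).\qedhere
\]
\end{proof}

\begin{prop}\label{finite}
If $A$ is balanced and $q_A(x)\leq\frac{33}{16}\tr(x^2)$ for all $x\in\fh$, then $\Theta_A$ is finite.
\end{prop}

\begin{proof}
Otherwise $\Theta_A$ contains an arc through some $U$, given by the graphs of maps $t\varphi+O(t^2)\colon U\to U^\perp$ with $\varphi\neq0$. Since $A$ is isotropic, these graphs meet $U$ nontrivially, so $\det\varphi=0$. The singular value decomposition gives orthonormal bases $e_1,e_2,e_3$ of $U$ and $e_4,e_5,e_6$ of $U^\perp$ with $\varphi e_1=0$, $\varphi e_2=\alpha e_4$ and $\varphi e_3=\beta e_5$. Then $A$ contains the vectors
\[
e_1\wedge e_2\wedge e_3\qquad\text{and}\qquad e_1\wedge(\alpha\,e_4\wedge e_3+\beta\,e_2\wedge e_5).
\]
They are eigenvectors of $x=\diag(3,2,2,-2,-2,-3)$, with eigenvalues $7$ and $3$. The other eight eigenvalues of $x_A$ have sum $-10$. Therefore
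\[
q_A(x)\geq49+9+\tfrac{100}8=\tfrac{564}8>\tfrac{561}8=\tfrac{33}{16}\tr(x^2).\qedhere
\]
\end{proof}

We combine this with O'Grady's bound for families of pairwise incident planes.

\begin{prop}[{\cite[Theorem 1.1 and Claim 3.2]{OG}}]\label{twenty}
If $\Theta_A$ is finite and its Pl\"ucker vectors span $A$, then $\Theta_A$ has at most $20$ elements.
\end{prop}

\section{Four invariant Lagrangian spaces}\label{four}

We now construct the examples and apply Section~\ref{decomp} to them. Characters and subgroups are taken from \cite{Atlas}. A number denotes an irreducible module of that dimension, and $V$ always carries an invariant metric.

\subsection{Construction}

For $G=L_3(4)$, let $V$ be a faithful representation of $6.L_3(4)$. Then $\bw3V$ is a sum of faithful irreducible modules for $2.L_3(4)$. The only ones of dimension at most $20$ have dimension $10$ and are not self-dual. Any irreducible submodule $A$ is therefore Lagrangian.

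For $G=\cA_7$ or $M_{10}$, start with a faithful representation $V$ of $3.\cA_7$. It stays irreducible on $3.\cA_6$, where lifts of the same order of the elements of order $2,3,4,5$ have traces $2,0,0,1$. This projective representation of $\cA_6$ also extends to $M_{10}$. As $\cA_6$-modules,
\[
\bw3V=W\otimes\C^2,\qquad \fh=5\oplus5'\oplus8\oplus8'\oplus9,
\]
where $W$ is irreducible and orthogonal of dimension $10$. The wedge product is then the product of a symmetric form on $W$ and a skew form on $\C^2$. So the spaces $A_t=W\otimes t$, for $t\in\PP^1$, form a pencil of Lagrangian spaces. One of them is $\cA_7$-invariant, since $\cA_7$ has no irreducible module of dimension $20$. One of them is $M_{10}$-invariant, since $M_{10}/\cA_6$ has a fixed point on $\PP^1$. In each case let $A$ be such a member.

For $G=L_2(11)$, let $V=\C e_\infty\oplus V_5$ with $V_5$ irreducible. The summands $e_\infty\wedge\bw2V_5$ and $\bw3V_5$ of $\bw3V$ are copies of one irreducible orthogonal module. The graph $A$ of a unitary $G$-isomorphism between them is therefore Lagrangian.

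In every case $A$ is irreducible, and the real $G$-module $\fh$ is multiplicity free:
\[
\begin{array}{c|cccc}
G&L_3(4)&\cA_7&M_{10}&L_2(11)\\\hline
\fh&35&14\oplus21&9\oplus10\oplus16&1\oplus10\oplus12\oplus12'
\end{array}
\]
For $\cA_7$ and $M_{10}$, the restrictions to $\cA_6$ are $14=5\oplus9$, $21=5'\oplus8\oplus8'$, $10=5\oplus5'$ and $16=8\oplus8'$.

\subsection{Sylow 3-subgroups}\label{heis}

In $M_{10}$ and in $L_3(4)$, a Sylow $3$-subgroup $P\cong(\Z/3\Z)^2$ has normalizer $M_9=P\rtimes Q_8$. The group $Q_8$ permutes the nontrivial characters of $P$ simply transitively. The character of $V$ vanishes on $P\setminus\{1\}$ and $9\nmid6$, so $P$ lifts to a nonabelian group of order $27$. Hence $V=R\otimes E$, where $R$ is irreducible of dimension $3$ for this group and $\dim E=2$.

An element $h\in Q_8$ of order $4$ acts as $h_R\otimes h_E$, with both factors unitary. Now $\operatorname{End}(R)$ is the regular representation of $P$, and $h$ moves all its eigenlines except the scalars. So $|\tr h_R|=1$.

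Let $U=R\otimes l$ for a line $l\subset E$. Then $P$ acts trivially on $\bw3U$, and $T_U/\bw3U\cong\operatorname{Hom}(U,V/U)$ is the regular representation. Since $\bw3V/T_U\cong T_U^\vee$, each nontrivial character of $P$ occurs twice in $\bw3V$.

\begin{prop}\label{gamma}
For $G=L_3(4)$ we have $A\in\Gamma$.
\end{prop}

\begin{proof}
The three classes of elements of order $4$ are permuted transitively by $\Aut(G)$, so they all meet $Q_8$. On one of them the character of $V$ has modulus $2$. For $h\in Q_8$ in this class $h_E$ is scalar, so $h$ preserves every $R\otimes l$.

Choose a line in $A$ on which $P$ acts by a nontrivial character $\psi$. Consider the morphism $\PP(E)\to\PP((\bw3V)_\psi)=\PP^1$ sending $l$ to the $\psi$-eigenline of $T_{R\otimes l}$. It is injective, since $T_U\cap T_{U'}=0$ when $V=U\oplus U'$. So it is surjective, and our line lies in $T_U$ for some $U=R\otimes l$. Its four translates under $h$ lie in $A\cap T_U$ and have distinct characters. Thus $U\in Z_A[4]$.
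\end{proof}

\subsection{Absence of decomposable vectors}

\begin{lem}\label{bound}
The four spaces $A$ satisfy the hypotheses of Proposition~\ref{finite}.
\end{lem}

\begin{proof}
The linear form $\tr(x_A)$ is invariant, so it vanishes when $V$ is irreducible. Thus $A$ is balanced for $L_3(4)$, and so is every $A_t$. By Schur's lemma the summands of $\fh$ are $q_A$-orthogonal, and $q_A(x)=\lambda_d\tr(x^2)$ on the summand $d$. We must show that $\lambda_d\leq33/16$.\smallskip

\emph{The group $L_3(4)$.} Lemma~\ref{sum} gives $\lambda_{35}=9/7$.\smallskip

\emph{The group $L_2(11)$.} An element of order $11$ has an orthonormal eigenbasis $(e_i)_{i\in\Z/5\Z}$ of $V_5$, with weights $(-2)^i\bmod11$. The ten pairs of indices have distinct weights, and $\{i,i+1\}$ and $\{i+1,i+3\}$ have opposite weights. So the isomorphism defining $A$ matches each of these two pairs with the triple complementary to the other. For a diagonal $x=\diag(x_\infty,x_0,\dots,x_4)\in\fh$, it follows that $x_A$ is diagonal with entries $\pm(x_i-x_{i+3})/2$. The invariant line of $\fh$ is diagonal, so $A$ is balanced. Moreover
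\[
q_A(x)=\tfrac12\textstyle\sum_i(x_i-x_{i+3})^2\leq2\tr(x^2).
\]
The diagonal matrices are spanned by the summand $1$ and a plane in each of $12$ and $12'$. Hence $\lambda_1=0$ and $\lambda_{12},\lambda_{12'}\leq2$. The displayed form has trace $5=2\lambda_{12}+2\lambda_{12'}$, so Lemma~\ref{sum} gives $\lambda_{10}=3/2$.\smallskip

\emph{The group $\cA_7$.} Identify the traceless Hermitian operators on $\C^2$ with $\R^3$, so that those with eigenvalues $\pm1$ are the unit vectors. If $t$ is the $+1$-eigenline of the unit vector $n$, then the compression of $u\in\R^3$ to $t$ is $n\cdot u$.

Let $\cA_5\subset\cA_6$ belong to either conjugacy class. Then $V=1\oplus5$ as an $\cA_5$-module. The invariant $x=\diag(5,-1,\dots,-1)$ lies in the summand $5$ or $5'$ of $\fh$, according to the class. Its eigenvalues on $\bw3V$ are $\pm3$, and both eigenspaces are $\cA_5$-modules $3\oplus3'\oplus4$. So $W=3\oplus3'\oplus4$, and $x$ acts on the three corresponding copies of $\C^2$ as $3u_1,3u_2,3u_3$, for unit vectors $u_j$. Since every $A_t$ is balanced,
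\[
3u_1+3u_2+4u_3=0.
\]
In suitable coordinates, $u_3=(0,1,0)$ and $u_{1},u_2=(\pm\sqrt5/3,-2/3,0)$. Thus, for every $t$,
\begin{equation}\label{five}
q_{A_t}(x)=27(n\cdot u_1)^2+27(n\cdot u_2)^2+36(n\cdot u_3)^2=30n_1^2+60n_2^2\leq2\tr(x^2).
\end{equation}
As $14\supset5$ and $21\supset5'$, we obtain $\lambda_{14},\lambda_{21}\leq2$.\smallskip

\emph{The group $M_{10}$.} By \eqref{five} we have $\lambda_{10}\leq2$. It suffices to show that $\lambda_9=4/3$, because Lemma~\ref{sum} then gives $16\lambda_{16}\leq45-12=33$.

Write $K=M_9\cap\cA_6=P\rtimes\langle h\rangle$. On $V$ we have $\tr h=0$ and $\tr h^2=2$, so $h$ has spectrum $(1,1,-1,-1,i,-i)$. Since $\tr h_E=0$, the eigenlines of $h_E$ split $V$ into two $K$-modules $U,U'$ on which $h$ has opposite spectra. Since $|\tr h_R|=1$, these spectra are $(1,-1,i)$ and $(1,-1,-i)$. Let $s\in\fh$ be $1$ on $U$ and $-1$ on $U'$. It lies in the summand $9$, because the permutation module of $\cA_6/K$ is $1\oplus9$.

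Let $(\pm i)$ be the linear characters of $K$ with $h\mapsto\pm i$, and let $4,4'$ be the modules induced from the nontrivial characters of $P$. Section~\ref{heis} and the trace of $h$ determine the eigenspaces of $s$ on $\bw3V$:
\[
\begin{array}{c|cccc}
&\bw3U&\bw2U\otimes U'&U\otimes\bw2U'&\bw3U'\\\hline
s&3&1&-1&-3\\
K\text{-module}&(-i)&(i)\oplus4\oplus4'&(-i)\oplus4\oplus4'&(i)
\end{array}
\]
So $W=(-i)\oplus(i)\oplus4\oplus4'$, and $s$ acts on the four copies of $\C^2$ as
\[
1+2w_1,\qquad -1+2w_2,\qquad w_3,\qquad w_4,
\]
for unit vectors $w_j$. The form on $W$ pairs $(-i)$ with $(i)$, and the first two columns span the isotropic space $T_U$. Hence $w_1$ and $w_2$ have the same $+1$-eigenline, that is, $w_1=w_2$. Since every $A_t$ is balanced, $w_1+w_3+w_4=0$.

An element $g\in Q_8\setminus\langle h\rangle$ inverts $h$, so it exchanges $U$ and $U'$ and sends $s$ to $-s$. It also exchanges $4$ and $4'$. It therefore acts on the pencil by a rotation of $\R^3$ with $w_3\mapsto-w_4$ and $w_4\mapsto-w_3$. The invariant members are given by its axis $n=\pm(w_3-w_4)/\sqrt3$. There $n\cdot w_1=0$ and $(n\cdot w_3)^2=(n\cdot w_4)^2=3/4$. So $q_A(s)=1+1+3+3=8$ and $\lambda_9=8/6$.
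\end{proof}

\begin{prop}\label{sigma}
In all four cases $A\notin\Sigma$.
\end{prop}

\begin{proof}
Suppose that $U_0\in\Theta_A$. Then $\Theta_A$ spans the irreducible module $A$. By Lemma~\ref{bound} and Propositions~\ref{finite} and~\ref{twenty}, the stabilizer $S$ of $U_0$ has index at most $20$ in $G$.

For $L_3(4)$ this means $S=G$, and for $\cA_7$ it means $S=G$, $\cA_6$ or $L_2(7)$. All of these are irreducible on $V$. For $L_2(11)$ it means $S=G$, $\cA_5$ or $11{:}5$, and $V=1\oplus5$ for each of them. None of these groups preserves a $3$-dimensional subspace.

For $M_{10}$, either $S\supset\cA_5$, which is excluded in the same way, or $S$ has index at most $2$ in a conjugate of $M_9$. The group $M_9$ is irreducible on $V$, since it exchanges the nonisomorphic $K$-modules $U$ and $U'$ above. So the orbit of $U_0$ under that conjugate consists of two complementary subspaces. This is impossible, as $A$ is isotropic.
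\end{proof}

\section{Very symmetric EPW-cubes}\label{verysym}

Let $(G,A)$ be one of the four pairs and let $X=X_A$. It remains to study the action on cohomology. We first lift $G$ to $X$ and settle the one parity question on which the rest depends.

\begin{lem}\label{parity}
The group $G$ lifts to a stable subgroup of $\Bir^s_H(X)$. If $G\neq L_3(4)$, then $v/2\notin N^\vee$, where $N=\bM^G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lift}, the lifts of the elements of $G$ form a central extension of $G$ by $\langle\iota\rangle$. It acts on the symplectic form by a character $\chi$ with $\chi(\iota)=-1$. If $\chi^2=1$, then $\ker\chi$ is a symplectic lift of $G$.

Suppose that $G$ is perfect. Then $\chi^2=1$, since $\chi^2$ factors through $G$. The lift is stable, since $\Aut(D_L)=\{\pm1\}$. For $\cA_7$ and $L_2(11)$, the determinant of $N$ is odd by Proposition~\ref{leech}. As $v$ is primitive, $v/2\notin N^\vee$.

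Now let $G=M_{10}$. The perfect group $\cA_6$ lifts as above for every $A_t\notin\Sigma$. These members form a connected set, which contains the $\cA_7$-invariant one. Using Lemma~\ref{lift}, parallel transport from that member shows that
\begin{equation}\label{transport}
\Lambda^{\cA_6}\text{ has rank }3,\qquad v/2\notin(\bM^{\cA_6})^\vee.
\end{equation}
Let $g$ be a lift of an element of $M_{10}\setminus\cA_6$. Then $g^2\in\cA_6\times\langle\iota\rangle$. It cannot act as $-1$ on $\Lambda^{\cA_6}$, which has odd rank. So $g^2\in\cA_6$ and $\chi^2=1$.

To see that $g$ is stable, take a small $G$-invariant ball $B$ around $A$, with period map $\mathcal P\colon B\to\Omega$. By Lemma~\ref{lift}(2), $g$ induces an isometry $\gamma$ of $\Lambda$ with $\mathcal P(gA')=\gamma\mathcal P(A')$. The class of $\mathcal P$ modulo $\widetilde{\mathrm O}(\Lambda)$ agrees with the lift in Proposition~\ref{epw}(3) up to the deck involution, so it is $g$-invariant. Now $\mathcal P(B)$ contains an open set and $\widetilde{\mathrm O}(\Lambda)$ is countable. Hence $\gamma\in\pm\widetilde{\mathrm O}(\Lambda)=\widetilde{\mathrm O}(\Lambda)$.

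Finally, suppose that $v/2\in N^\vee$. Its class in $D_N$ has order $2$ and integral square. In a nondegenerate form on $\Z/2\Z\times\Z/4\Z$, the only such class is twice a class of order $4$. So $v/2\in2y+N$ for some $y\in N^\vee$. For $m\in\bM^{\cA_6}$ we have $m+gm\in N$, and therefore
\[
2y\cdot m=y\cdot(m+gm)\in\Z.
\]
This contradicts \eqref{transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $A\notin\Sigma$ by Proposition~\ref{sigma}. By Lemma~\ref{parity} and Proposition~\ref{leech}, the lattice $C=\bM_G$ has rank $20$. So $C=\NS(X)\cap H^\perp$, and $\T(X)$ is the orthogonal complement of $a$ and $b$ in $N$.\smallskip

\emph{The transcendental lattice.} Let $k$ be the number of vectors among $0$, $a/2$, $b/2$ and $(a+b)/2$ which lie in $N^\vee$. Then $\langle a,b\rangle\oplus\T(X)$ has index $4/k$ in $N$. So
\[
\det\T(X)=4\det N/k^2,
\]
and the discriminant forms of $\T(X)$ and $N$ have the same odd part. If $\det N$ is odd, then $k=1$. Otherwise $N/(N\cap2N^\vee)$ is a symplectic plane over $\mathbb F_2$. The orthogonal vectors $a,b$ are dependent in it, so $k\geq2$. We cannot have $k=4$, as no even binary lattice has determinant $21$ or $30$. Thus $\det\T(X)=84,420,120,484$, in the order of Table~\ref{tab}.

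In the last case $\T(X)$ is $11$ times an even form of determinant $4$, so it is $\diag(22,22)$. The discriminants $-84,-420,-120$ are fundamental and have one class in each genus \cite[\S3]{Cox}. So in the other cases $\T(X)$ is determined by its signs at the odd primes. The lattices of Table~\ref{tab} have the signs listed in Proposition~\ref{leech}. For the first one, note that it equals $\diag(12,28)$ over $\Z[1/2]$.\smallskip

\emph{The singular case.} For $G=L_3(4)$ we have $A\in\Gamma$ by Proposition~\ref{gamma}. A regular action would preserve an ample class. But $\NS(X)^G=\Z H$, and $H$ is trivial on the contracted curves. Any other projective symplectic resolution is isomorphic to $X$ in codimension one, so the same conclusions hold for it. This proves (2).\smallskip

\emph{Smoothness.} From now on $G\neq L_3(4)$. Suppose that $A\in\Gamma$, and let $\ell$ be the class of a line in a contracted $\PP^3$. It is algebraic and orthogonal to $H$, hence orthogonal to $N$. Since $\ell^2=-3$ and $2\ell\in L$, we get $\ell+v/2\in\bM$ from \eqref{glue}. Then $v/2\in N^\vee$, contrary to Lemma~\ref{parity}. So $X=\widetilde Z_A$, and the action is regular.\smallskip

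\emph{Automorphisms.} An element $f\in\Aut^s_H(X)$ fixes $H$ and $\T(X)$ pointwise. If $f(v)=-v$, then $f$ acts on $N$ as the reflection $m\mapsto m-\frac12(m\cdot v)v$, which again gives $v/2\in N^\vee$. So $f$ is trivial on $N$, and $f\in\mathrm O^\#(C)=G$. Thus $\Aut_H^s(X)=G$, and $\Aut_H(X)/G$ embeds in $\mathrm{SO}(\T(X))$. For $\cA_7$ and $M_{10}$ the latter group is $\{\pm1\}$, so $\Aut_H(X)=G\times\langle\iota\rangle$.

For $G=L_2(11)$ we have $\mathrm{SO}(\T(X))=\Z/4\Z$, and we use the self-duality of $A$ (compare \cite{DM}). An outer automorphism of $G$ exchanges $V$ and $V^\vee$. It is therefore induced by an automorphism $\delta$ of $\Gr(3,V)$ coming from an isomorphism $V\cong V^\vee$. The invariant Lagrangian spaces outside $\Sigma$ are the graphs of the $G$-isomorphisms $e_\infty\wedge\bw2V_5\to\bw3V_5$. Rescaling $e_\infty$ commutes with $G$ and permutes them transitively, so we may assume that $\delta(A)=A$.

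A lift of $\delta$ to $X$ induces an outer automorphism of $G$, so it is not in $G\times\langle\iota\rangle$. Hence $\Aut_H(X)/G=\Z/4\Z$ and $\Aut_H(X)/\langle\iota\rangle\cong\PGL_2(11)$. Take an involution in $\PGL_2(11)\setminus G$. A lift of it has square in $\langle\iota\rangle$ and generates $\Aut_H(X)/G$, so it has order $4$. This gives $\Aut_H(X)=G\rtimes\Z/4\Z$ and proves (1).
\end{proof}

\begin{rmk}\label{correction}
The group just found has centre $\langle\iota\rangle$, so it is not $L_2(11)\times\Z/4\Z$. Other choices do not help. For $V=\C\oplus V_5$ we saw that the invariant $A\notin\Sigma$ is unique up to rescaling $e_\infty$. The remaining faithful projective representations of dimension $6$ are irreducible representations of $\mathrm{SL}_2(11)$. For these, $\bw3V$ has trace $2$ on elements of order $3$ and trace $0$ on elements of order $12$. It is therefore the sum of two nonisomorphic self-dual irreducible modules of dimension $10$. An invariant Lagrangian space would give $\bw3V\cong A\oplus A^\vee$, so there is none.
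\end{rmk}

\end{document}
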